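\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Dinv}{D^{\mathrm{inv}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the symmetry of entropy]{A short proof of the symmetry
of entropy for higher rank diagonalizable actions}
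\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einsiedler and Lindenstrauss showed that if a measure invariant under a higher
rank diagonalizable action receives more entropy from a coarse Lyapunov subgroup
than from the opposite one, then the excess is accounted for by unipotent
invariance of its leafwise measures. We give a short proof, in the same
generality, by estimating from both sides the entropy of the factor generated by
the leafwise measures. The proof uses neither the product structure of leafwise
measures nor the formula expressing entropy as a sum over coarse Lyapunov
exponents.
\end{abstract}
\maketitle

\section{Introduction}

Fix local fields $\K_1,\dots,\K_m$, with no restriction on their
characteristics, a closed subgroup $G$ of $\prod_{\ell}\SL(d,\K_\ell)$, and a
lattice $\Gamma<G$. Suppose that $a_1,\dots,a_r\in G$ are diagonal in every
factor. The elements $a^{\bn}=a_1^{n_1}\cdots a_r^{n_r}$, $\bn\in\Z^r$, form an
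abelian group $a^\bullet$ acting on $X=G/\Gamma$.

Conjugation by $a^{\bn}$ multiplies the matrix entry in position $e=(\ell,i,j)$
by a scalar $\chi_e(\bn)\in\K_\ell^\times$, and $\beta_e=\log|\chi_e|$ extends to
a linear functional on $\R^r$. The functionals $\beta_e$ with $i\ne j$ form the
set $\Phi$ of \emph{Lyapunov exponents}. For nonzero $\alpha\in\Phi$, the
\emph{coarse Lyapunov exponent} $[\alpha]$ consists of the positive multiples of
$\alpha$ in $\Phi$. The horospherical subgroup expanded by $a^{\bn}$ and the
coarse Lyapunov subgroup of $[\alpha]$ are
\begin{equation}\label{groups}
\begin{aligned}
G^+_{\bn}&=\{g\in G:(g-1)_e=0\text{ unless }\beta_e(\bn)>0\},\\
U_{[\alpha]}=\bigcap_{\alpha(\bn)>0}G^+_{\bn}
 &=\{g\in G:(g-1)_e=0\text{ unless }\beta_e\in[\alpha]\}.
\end{aligned}
\end{equation}

An $a^\bullet$-invariant and ergodic probability measure $\mu$ on $X$ has
\emph{leafwise measures} $\mu_x^{[\alpha]}$. These are Radon measures on
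$U_{[\alpha]}$, defined up to proportionality, which we denote by $\propto$.
Writing $\nu u$ for the image of a measure $\nu$ under right multiplication by
$u$, we let
\[
I_x^{[\alpha]}=\{u\in U_{[\alpha]}:\mu_x^{[\alpha]}u\propto\mu_x^{[\alpha]}\}.
\]
This \emph{invariance group} is closed and nilpotent, hence unimodular. We view
its Haar measure $\lambda_x^{[\alpha]}$ as a measure on $U_{[\alpha]}$. For
$\alpha(\bn)>0$ and a bounded neighborhood $\Omega$ of $1$ in $U_{[\alpha]}$, the
two \emph{entropy contributions} are
\begin{equation}\label{contributions}
\begin{aligned}
D_\mu(\bn,[\alpha])&=-\lim_{k\to\infty}\tfrac1k
   \log\mu_x^{[\alpha]}(a^{-k\bn}\Omega a^{k\bn}),\\
\Dinv_\mu(\bn,[\alpha])&=-\lim_{k\to\infty}\tfrac1k
   \log\lambda_x^{[\alpha]}(a^{-k\bn}\Omega a^{k\bn}).
\end{aligned}
\end{equation}
As in \cite{EL18}, we take as known the facts underlying this definition (see
\cite[\S7]{EL10}): the limits exist and are finite for a.e.~$x$, they depend on
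neither $x$ nor $\Omega$, and as functions of $\bn$ they are proportional to
$\alpha(\bn)$.

Our purpose is to give a short proof of the following theorem.

\begin{Theorem}[Einsiedler and Lindenstrauss {\cite[Thm.~1.1]{EL18}}]\label{main}
For every $a^\bullet$-invariant and ergodic probability measure $\mu$ on $X$,
every $\alpha\in\Phi$ and every $\bn\in\Z^r$ with $\alpha(\bn)>0$,
\begin{equation}\label{main inequality}
\Dinv_\mu(\bn,[\alpha])\ \ge\ D_\mu(\bn,[\alpha])-D_\mu(-\bn,[-\alpha]).
\end{equation}
When the right-hand side is positive, $I_x^{[\alpha]}$ is non-discrete and
unbounded for a.e.~$x$. When $D_\mu(-\bn,[-\alpha])=0$, for instance when
$U_{[-\alpha]}$ is trivial, $\mu_x^{[\alpha]}\propto\lambda_x^{[\alpha]}$ for
a.e.~$x$.\footnote{The arXiv version of \cite{EL18}, whose numbering we follow,
prints $\bn$ for $-\bn$ in this last hypothesis. With the conventions there the
printed condition always holds, so the sign is a misprint.}
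\end{Theorem}

The case of trivial $U_{[-\alpha]}$ goes back to Katok and Spatzier \cite{KS},
and a symmetry between opposite roots appears in \cite[Cor.~3.4]{EKL}. The proof
of the general case in \cite{EL18} introduces the $\sigma$-algebra $\cA$
generated by $x\mapsto\mu_x^{[\alpha]}$. It expands both $h_\mu(a^{\pm\bn})$ and
$h_\mu(a^{\pm\bn}\mid\cA)$ as sums over coarse Lyapunov exponents. The terms
other than $[\pm\alpha]$ are matched by a form of the product structure of
Einsiedler and Katok \cite{EK03,EK05}, proved with a maximal inequality for
tempered sequences. Finally, the leafwise measures of the conditional measures
$\mu_x^{\cA}$ are identified with $\lambda_x^{[\alpha]}$. Related sum formulas
for smooth actions and their factors are proved in \cite{BRW}.

We keep the $\sigma$-algebra $\cA$ but need none of these three steps. We
estimate directly the entropy $h_\mu(a^{\bn},\cA)$ of the factor $\cA$, and show
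for a suitable $\bn$ that
\begin{equation}\label{sandwich}
D_\mu(\bn,[\alpha])-\Dinv_\mu(\bn,[\alpha])\ \le\ h_\mu(a^{\bn},\cA)\ \le\
D_\mu(-\bn,[-\alpha]).
\end{equation}
The first inequality concerns a single transformation and follows from Jensen's
inequality. The main point of this note is the proof of the second. Conditioning
on pieces of stable leaves does not lower the entropy rate of the past of a
process. There is a sequence $b_j\in a^\bullet$ that flattens these pieces onto
$U_{[-\alpha]}$-orbits and at the same time tends to the identity on $\cA$. Hence
all the entropy of $\cA$ is already seen along $U_{[-\alpha]}$. The only leafwise
measures that occur are those of $\mu$ along $U_{[\pm\alpha]}$, and we never
compute $h_\mu(a^{\bn})$.

Several ideas are borrowed. Besides $\cA$ itself, observation \eqref{same
measure} below comes from \cite[Lem.~3.1]{EL18}. Moving along $\ker\alpha$, where
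the action on $U_{[\pm\alpha]}$ is equicontinuous, is the basic device of
\cite{KS,EK03,EK05,EL18}. The comparison with Haar measure through Jensen's
inequality is that of Ledrappier and Young \cite{LY} and Margulis and Tomanov
\cite[\S9]{MT}. Lemma~\ref{future} uses a construction of Ma\~n\'e \cite{Ma}.

\section{Preliminaries on leafwise measures}

The material in this section is standard. We quote two basic results from
\cite{EL10} and prove the rest. We use freely the elementary theory of
conditional entropy, as in \cite{Ro}.

Let $\alpha(\bn)>0$. We write $a=a^{\bn}$ and $U=U_{[\alpha]}$, drop the
superscript $[\alpha]$ from $\mu_x$, $I_x$ and $\lambda_x$, and denote the
numbers in \eqref{contributions} by $D$ and $\Dinv$. For $g\in G$ let $|g|$ be
the largest absolute value of an entry of $g-1$. For a closed subgroup $L\le G$
let $B_R^L$ be the compact set $\{g\in L:|g|\le R\}$. A countably generated
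$\sigma$-algebra $\cC$ of Borel sets is \emph{subordinate to $U$ on $Y$} if for
a.e.\ $x\in Y$ the atom $[x]_{\cC}$ equals $S(x).x$ for a bounded neighborhood
$S(x)$ of $1$ in $U$. We omit $Y$ when $Y=X$.

\begin{Proposition}[{\cite[Thm.~6.3 and \S7]{EL10}}]\label{leafwise}
There is a conull $a^\bullet$-invariant Borel set $X'$ such that for $x\in X'$
the map $u\mapsto u.x$ is injective on $U$, $1\in\supp\mu_x$, and
\begin{enumerate}
\item $\mu_x\propto\mu_{u.x}u$ whenever $u\in U$ and $u.x\in X'$;
\item $\mu_{b.x}\propto b\mu_xb^{-1}$ for all $b\in a^\bullet$.
\end{enumerate}
If $\cC$ is subordinate to $U$, then for a.e.~$x$ the conditional measure
$\mu_x^{\cC}$ is the normalized image of $\mu_x|_{S(x)}$ under $u\mapsto u.x$.
\end{Proposition}

By (2), $I_{b.x}=bI_xb^{-1}$ and $\lambda_{b.x}\propto b\lambda_xb^{-1}$. We fix
$f_0\in C_c(U)$ with $f_0\ge0$ and $f_0(1)>0$, and normalize so that
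$\int f_0\,d\mu_x=\int f_0\,d\lambda_x=1$. Then $\mu_x$ is a measurable function
of $x$ with values in the Polish space of Radon measures on $U$, with the vague
topology. So is $\lambda_x$, because normalized Haar measure depends continuously
on the closed subgroup \cite[Ch.~VIII, \S5]{Bo}.

\begin{Lemma}\label{recurrence}
For a.e.~$x$ we have $\mu_xu=\mu_x$ for all $u\in I_x$, and $I_x$ is trivial or
unbounded.
\end{Lemma}

\begin{proof}
For $u\in I_x$ write $\mu_xu=c_x(u)\mu_x$. The function $c_x$ is continuous,
$c_x(1)=1$, and $c_{a.x}(aua^{-1})=c_x(u)$. Hence for every $R$ the function
$x\mapsto\sup\{|c_x(u)-1|:u\in I_x\cap B_R^U\}$ tends to $0$ along forward
$a$-orbits. By Poincar\'e recurrence it vanishes a.e. Likewise
$\sup\{|u|:u\in I_x\}$, if positive, tends to $\infty$ along the forward orbit,
so it is a.e.\ $0$ or $\infty$.
\end{proof}

\subsection{Entropy contributions as conditional entropies}

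\begin{Proposition}[{\cite[Prop.~7.36]{EL10}}]\label{monotone}
For every $\epsilon>0$ there is a countably generated $\sigma$-algebra $\cC$ with
$a\cC\subset\cC$ that is subordinate to $U$ on a set $Y$ of measure greater than
$1-\epsilon$. Ergodicity of $a$ is not required.
\end{Proposition}

One can take $Y=X$. Indeed, since $[a.x]_{\cC}\subset a.[x]_{\cC}$, the
subordination extends to the points whose $a$-orbit meets $Y$ both in the past
and in the future, so we may assume that $Y$ is $a$-invariant. After a change on
a null set, $Y$ is also $U$-invariant, because the limits of backward ergodic
averages of functions in $C_c(X)$ are constant on $U$-orbits. Take such pairs
$(\cC^{(i)},Y_i)$ with $\mu(Y_i)\to1$, and use $\cC^{(i)}$ on
$Y_i\smallsetminus\bigcup_{j<i}Y_j$.

Fix $\cC$ with $Y=X$. The $\sigma$-algebras $\cC_k=a^{-k}\cC$ increase with
$k\in\Z$, and
\[
[x]_{\cC_k}=S_k(x).x,\qquad S_k(x)=a^{-k}S(a^k.x)a^k .
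\]

\begin{Lemma}\label{filtration}
\leavevmode
\begin{enumerate}
\item $H(\cP\mid\cC_k)\to0$ as $k\to\infty$ for every finite partition $\cP$.
\item For a.e.~$x$, every bounded subset of $U$ lies in $S_{-k}(x)$ for all
large $k$.
\item $H(\cC_k\mid\cC_0)=kD$ for $k\ge1$, and
$\displaystyle\int\log\frac{\lambda_x(S_0(x))}{\lambda_x(S_1(x))}\,d\mu(x)=\Dinv$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By recurrence, for a.e.~$x$ there is an $R$ such that
\begin{equation}\label{shapes}
a^{-k}B^U_{1/R}a^k\subset S_k(x)\subset a^{-k}B^U_Ra^k
\end{equation}
for infinitely many positive and infinitely many negative $k$. This gives (2). It
also shows that a.e.\ atom of $\bigvee_k\cC_k$ is a point, which gives (1).

Let $\nu_x$ stand for either $\mu_x$ or $\lambda_x$, and put
$\varphi(x)=\log\bigl(\nu_x(S_0(x))/\nu_x(S_1(x))\bigr)\ge0$. Since
$\nu_{a.x}\propto a\nu_xa^{-1}$,
\[
\frac1k\sum_{i=0}^{k-1}\varphi(a^i.x)
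=\frac1k\log\frac{\nu_x(S_0(x))}{\nu_x(S_k(x))}.
\]
Along the positive $k$ satisfying \eqref{shapes}, the right-hand side tends to
$D$ or $\Dinv$ respectively. By the ergodic theorem this constant equals
$\int\varphi\,d\mu$. For $\nu_x=\mu_x$ the integral is $H(\cC_1\mid\cC_0)$ by
Proposition~\ref{leafwise}, and the chain rule gives $H(\cC_k\mid\cC_0)=kD$.
\end{proof}

\subsection{A partition whose future lies in stable leaves}

Let $W=G^+_{-\bn}$ be the group contracted by $a$. For a partition $\cQ$ we write
$\cQ_p^q=\bigvee_{i=p}^qa^{-i}\cQ$.

\begin{Lemma}\label{future}
Suppose that $a$ is aperiodic on $(X,\mu)$, and let $\epsilon>0$. There are a
countable Borel partition $\cQ$ with $H(\cQ)<\infty$ and a Borel set $E$ with
$\mu(E)>1-\epsilon$ such that $[x]_{\cQ_0^\infty}\subset B_1^W.x$ for all
$x\in E$.
\end{Lemma}

\begin{proof}
Take a compact set $E$ with $\mu(E)>1-\epsilon$, and $\delta\in(0,1)$ such that
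$g\mapsto g.x$ is injective on $B^G_\delta$ for all $x\in E$. Take $\Lambda>1$
with $|aga^{-1}|\le\Lambda|g|$ for all $g\in G$. The first return time $\tau$ to
$E$ is integrable on $E$ by Kac's lemma. By Rokhlin's lemma for the return map,
there are sets $E_i\subset E$ with $\mu(E_i)<2^{-i}$, each of which meets the
forward orbit of a.e.\ point of $E$: take the base of a tall tower together with
the remainder. Then $t=\tau+\sum_{i\ge1}i1_{E_i}$ is integrable on $E$. After
removing a null set from $E$, it is finite on $E$ and unbounded along every
forward orbit of the return map.

The set $E$ lies in the image of a compact set of matrices, and such a set has
finite box dimension. So there is a constant $C$ such that each level set
$\{t=s\}$ can be cut into at most $C^s$ Borel pieces, with
$y\in B^G_{\delta\Lambda^{-s}}.x$ for any $x,y$ in the same piece. Let $\cQ$
consist of all these pieces and $X\smallsetminus E$. As $t$ is integrable, its
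level sets form a partition of finite entropy, and cutting them adds at most
$\log C\int_Et\,d\mu$. Thus $H(\cQ)<\infty$.

Let $x\in E$ and $y\in[x]_{\cQ_0^\infty}$. Then $y=g.x$ with
$|g|\le\delta\Lambda^{-t(x)}$. Put $x'=a^{\tau(x)}.x$ and
$g'=a^{\tau(x)}ga^{-\tau(x)}$. We have $|g'|\le\delta$, and $g'.x'$ lies in the
same piece as $x'$. Injectivity therefore gives $|g'|\le\delta\Lambda^{-t(x')}$.
By induction, $|a^iga^{-i}|\le\delta\Lambda^{-t(a^i.x)}$ whenever $i\ge0$ and
$a^i.x\in E$. Hence $\inf_{i\ge0}|a^iga^{-i}|=0$. This forces $(g-1)_e=0$
whenever $\beta_e(\bn)\ge0$, so $g\in B_1^W$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We keep the notation of \S2. Let $\cA$ be the $\sigma$-algebra generated by
$x\mapsto\mu_x$. It is countably generated, and $a^\bullet$-invariant modulo null
sets by Proposition~\ref{leafwise}(2). Put
\[
h=h_\mu(a,\cA)=\sup\{h_\mu(a,\cP):\cP\subset\cA\text{ a finite partition}\}.
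\]
Proposition~\ref{leafwise}(1) shows that, for $u\in U$,
\begin{equation}\label{same measure}
x,\,u.x\in X'\ \text{ and }\ \mu_{u.x}=\mu_x\quad\Longrightarrow\quad u\in I_x .
\end{equation}
We begin with the first inequality in \eqref{sandwich}.

\begin{Proposition}\label{lower}
We have $D\le h+\Dinv$. If $h=0$, then $\mu_x=\lambda_x$ for a.e.~$x$.
\end{Proposition}

\begin{proof}
Let $\cP\subset\cA$ be a finite partition. By Lemma~\ref{filtration}(3) and the
chain rule,
\[
kD=H(\cC_k\mid\cC_0)\le H(\cP_0^{k-1})
+\sum_{i=0}^{k-1}H(\cC_{i+1}\mid\cC_i\vee a^{-i}\cP).
\]
Each term of the sum equals $H(\cC_1\mid\cC_0\vee\cP)$, which is finite. Divide
by $k$, let $k\to\infty$, and then let $\cP$ increase to $\cA$. We get
\begin{equation}\label{chain}
D\le h+H(\cC_1\mid\cC_0\vee\cA).
\end{equation}

Let $p_x$ be the normalized image of $\lambda_x|_{S_0(x)}$ under $u\mapsto u.x$.
Suppose that $x$ and $y=u.x$ are points of $X'$ in the same atom of
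$\cC_0\vee\cA$. Then $\lambda_y=\lambda_x$ and $S_0(y)=S_0(x)u^{-1}$, and
$u\in I_x$ by \eqref{same measure}. The right invariance of $\lambda_x$ gives
$p_y=p_x$. So to almost every atom of $\cC_0\vee\cA$ we have attached two
probability measures: this common value $p$, and the conditional measure $\nu$ of
$\mu$. The measure $\nu$ is carried by countably many atoms $C_i$ of $\cC_1$, and
Jensen's inequality gives
$-\sum\nu(C_i)\log\nu(C_i)\le-\sum\nu(C_i)\log p(C_i)$. Integrating and using
Lemma~\ref{filtration}(3), we obtain
\[
H(\cC_1\mid\cC_0\vee\cA)\le-\int\log p_x([x]_{\cC_1})\,d\mu(x)=\Dinv .
\]
With \eqref{chain}, this proves the first claim.

Now suppose $h=0$, and let $\cP\subset\cA$ be finite. By the invariance of $\cA$
and \eqref{chain},
\[
H(\cC_k\mid\cC_0\vee\cP)\ge H(\cC_k\mid\cC_0\vee\cA)
=kH(\cC_1\mid\cC_0\vee\cA)\ge kD=H(\cC_k\mid\cC_0).
\]
Expanding $H(\cP\vee\cC_k\mid\cC_0)$ in the two possible orders, we deduce that
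$H(\cP\mid\cC_0)\le H(\cP\mid\cC_k)$, which tends to $0$. Thus $\cA\subset\cC_0$
modulo null sets, and by invariance $\cA\subset\cC_{-k}$ modulo null sets for
every $k$. By Proposition~\ref{leafwise} and Lemma~\ref{filtration}(2), for
a.e.~$x$ we therefore have $u.x\in X'$ and $\mu_{u.x}=\mu_x$ for $\mu_x$-a.e.\
$u\in U$. By \eqref{same measure}, $\mu_x$ is concentrated on $I_x$. It is right
invariant under $I_x$ by Lemma~\ref{recurrence}, so it equals $\lambda_x$.
\end{proof}

For the second inequality we choose $\bn$ near the wall $\ker\alpha$. Write
$V=U_{[-\alpha]}$, and recall that $W=G^+_{-\bn}$.

\begin{Lemma}\label{wall}
There are $\bn\in\Z^r$ with $\alpha(\bn)>0$ and a sequence $b_j\in a^\bullet$
such that:
\begin{enumerate}
\item $\mu(A\mathbin{\triangle}b_j^{-1}A)\to0$ for every $A\in\cA$;
\item every sequence $g_j\in b_jB_1^Wb_j^{-1}$ is relatively compact in $G$, and
its limit points lie in $B_1^V$.
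\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $\mathbf w\in\R^r$ with $\alpha(\mathbf w)=0$ and $\beta_e(\mathbf w)\ne0$
for all $\beta_e\notin\R\alpha$. (If $r=1$, then $\mathbf w=0$.) Let
$\mathbf p(s)\in\Z^r$ be a point nearest to $s\mathbf w$. When
$\beta_e\in\R\alpha$, the values $\chi_e(\mathbf p(s))$ stay in a compact subset
of the multiplicative group of the field. Choose $s_j$ with
$s_{j+1}-s_j\to\infty$ along which all these values converge, and put
$\bm_j=\mathbf p(s_{j+1})-\mathbf p(s_j)$ and $b_j=a^{\bm_j}$. Then
$\chi_e(\bm_j)\to1$ if $\beta_e\in\R\alpha$. For every other $e$, the sequence
$\beta_e(\bm_j)$ tends to $+\infty$ or $-\infty$, according to the sign of
$\beta_e(\mathbf w)$.

Take any $\bn_0$ with $\alpha(\bn_0)>0$ and let $\bn=\bn_0+\bm_{j_0}$. For large
$j_0$ we have $\alpha(\bn)>0$, and $\beta_e(\bn)$ has the sign of
$\beta_e(\mathbf w)$ for all $\beta_e\notin\R\alpha$. So if $\beta_e(\bn)<0$,
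then either $\chi_e(\bm_j)\to0$, or $\beta_e\in[-\alpha]$ and
$\chi_e(\bm_j)\to1$. Since $G$ is closed, (2) follows from \eqref{groups}.

Conjugation by $b_j^{\pm1}$ tends to the identity uniformly on compact subsets of
$U$. By Proposition~\ref{leafwise}(2), $\mu_{b_j.x}\to\mu_x$ for every $x\in X'$.
Hence $f\circ b_j\to f$ in $L^1(\mu)$ whenever $f(x)$ is a bounded continuous
function of $\mu_x$. Such functions are dense in $L^1(X,\cA,\mu)$ and the $b_j$
preserve $\mu$, so (1) follows.
\end{proof}

\begin{Proposition}\label{upper}
For $\bn$ as in Lemma~\ref{wall} we have $h\le D_\mu(-\bn,[-\alpha])$.
\end{Proposition}

\begin{proof}
The fixed set of each power of $a$ is $a^\bullet$-invariant. So either $a$ has
finite order on $(X,\mu)$, and then $h=0$, or $a$ is aperiodic. Assume the
latter, and fix a finite partition $\cP\subset\cA$ and $\epsilon>0$.

Take $\cQ$ and $E$ from Lemma~\ref{future}. We may assume that $\cQ$ refines
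$\cP$, and we put $\cF=\cQ_0^\infty$. Let $\cD_k=a^k\cD_0$ be the
$\sigma$-algebras of Lemma~\ref{filtration} for $a^{-1}$ and $V$ in place of $a$
and $U$. By part (2) of that lemma we may shift the index so that
\[
Y=\{x:B_1^V.x\subset[x]_{\cD_0}\}\quad\text{has measure greater than }1-\epsilon .
\]
We estimate the entropy of $\cR=\cP_{-k}^{-1}$ as $k\to\infty$, in three steps.

\smallskip
\emph{Step 1: conditioning on the future.} We have
\[
k\,h_\mu(a,\cQ)=H(\cQ_{-k}^{-1}\mid\cF)\le H(\cR\mid\cF)+H(\cQ_{-k}^{-1}\mid\cR).
\]
The last term equals $H(\cQ_{-k}^{-1})-H(\cR)$, and
$H(\cQ_{-k}^{-1})=k\,h_\mu(a,\cQ)+o(k)$. Hence
\begin{equation}\label{step1}
H(\cR)\le H(\cR\mid\cF)+o(k).
\end{equation}

\smallskip
\emph{Step 2: passing from $W$ to $V$.} We claim that for each fixed $k$,
\begin{equation}\label{step2}
H(\cR\mid\cF)\le H(\cR\mid\cD_0)+2\epsilon k\log\#\cP+2 .
\end{equation}
Choose a finite partition $\cS\subset\cD_0$ with
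$H(\cR\mid\cS)\le H(\cR\mid\cD_0)+1$. Choose a compact set $K\subset Y$ with
$\mu(K)>1-\epsilon$ that meets every element of $\cS$ in a compact set.

For all large $j$, any two points $x,y\in K$ with $y\in b_jB_1^Wb_j^{-1}.x$ lie
in the same element of $\cS$. Otherwise, passing to a limit with
Lemma~\ref{wall}(2), we would find $x,y\in K$ in different elements of $\cS$ with
$y\in B_1^V.x$. This is impossible, because $B_1^V.x\subset[x]_{\cD_0}$ and
$\cS\subset\cD_0$.

For $x\in b_jE$, the atom $[x]_{b_j\cF}$ lies in $b_jB_1^Wb_j^{-1}.x$. So for
large $j$, on the set $Z_j=K\cap b_jE$ the atom of $b_j\cF$ determines the
element of $\cS$. Conditioning in addition on the partition
$\{Z_j,X\smallsetminus Z_j\}$, we get
\[
H(\cR\mid b_j\cF)\le\log2+H(\cR\mid\cS)+\mu(X\smallsetminus Z_j)\log\#\cR .
\]
Here $\mu(X\smallsetminus Z_j)<2\epsilon$ and $\#\cR\le(\#\cP)^k$. The left-hand
side equals $H(b_j^{-1}\cR\mid\cF)$. Since $\cR\subset\cA$ modulo null sets,
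Lemma~\ref{wall}(1) shows that it tends to $H(\cR\mid\cF)$ as $j\to\infty$. This
proves \eqref{step2}.

\smallskip
\emph{Step 3: entropy along $V$.} By parts (3) and (1) of Lemma~\ref{filtration},
\begin{equation}\label{step3}
\begin{aligned}
H(\cR\mid\cD_0)&\le H(\cD_k\mid\cD_0)+\sum_{i=1}^kH(a^i\cP\mid\cD_k)\\
&=kD_\mu(-\bn,[-\alpha])+\sum_{i=0}^{k-1}H(\cP\mid\cD_i)
=kD_\mu(-\bn,[-\alpha])+o(k).
\end{aligned}
\end{equation}

\smallskip
Combine \eqref{step1}, \eqref{step2} and \eqref{step3}, divide by $k$, and let
$k\to\infty$. This gives
$h_\mu(a,\cP)\le D_\mu(-\bn,[-\alpha])+2\epsilon\log\#\cP$. Now let
$\epsilon\to0$ and take the supremum over $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
All three terms in \eqref{main inequality} are proportional to $\alpha(\bn)$, so
we may take $\bn$ as in Lemma~\ref{wall}. Propositions~\ref{lower}
and~\ref{upper} then give \eqref{sandwich}, and hence \eqref{main inequality}.

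If the right-hand side of \eqref{main inequality} is positive, then $\Dinv>0$. A
discrete group would give the limit $0$ in \eqref{contributions}, so $I_x$ is
non-discrete for a.e.~$x$. It is unbounded by Lemma~\ref{recurrence}.

If $D_\mu(-\bn,[-\alpha])=0$, then $h=0$ by Proposition~\ref{upper}, and
Proposition~\ref{lower} gives $\mu_x=\lambda_x$ for a.e.~$x$.
\end{proof}

\end{document}
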